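# Homeomorphic manifold reconstruction with a subexponential sampling condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known methods for triangulating a $d$-dimensional submanifold of reach $R$ on a point sample need sampling radius $2^{-\Omega(d^2)}R$. We show that Hausdorff distance $\exp(-(\log d)^{O(\log\log d)})R$ suffices, in every codimension and with no other hypothesis on the sample. The triangulation is a weighted flat Delaunay complex on a subset of the sample. The thickness of its simplices has a lower bound of the same form.

## 1. Introduction

Throughout, $M\subset\mathbb R^N$ is a compact $C^2$ submanifold without boundary, of dimension $d\ge1$ and reach at least $R$. We write $\pi_M$ for the nearest-point projection, $T_zM$ for the affine tangent plane, and $\pi_z$ for the orthogonal projection onto $T_zM$. Balls are closed. The *height* of a simplex is the least distance from a vertex to the affine hull of the other vertices.

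Following Attali and Lieutier [AL], a simplicial complex is a *faithful reconstruction* of $M$ if it is linearly embedded, lies in a tube around $M$ of radius less than the reach, and is mapped homeomorphically onto $M$ by $\pi_M$.

### Previous results

The main theorem of [AL, §5] says that the flat Delaunay complex of an $\varepsilon$-dense sample is faithful if the sample satisfies three *safety conditions*, on angles, separation and protection. A random perturbation enforces these conditions for separated samples with noise $O(\varepsilon^2/R)$, provided $\varepsilon\le c(d)R$ [AL, §9]. The proof takes a union bound over all simplices spanned by $2^{\Theta(d)}$ neighbouring points, so $c(d)\le 2^{-\Omega(d^2)}$.

Earlier reconstruction theorems in arbitrary dimension are due to Cheng, Dey and Ramos [CDR], Boissonnat and Ghosh [BG] and, with noise, Aamari and Levrard [AaL]. Quantitative triangulations of a known manifold are constructed in [BDG3, BKW]. The best explicit bound I know for Delaunay perturbation is protection and thickness $2^{-O(d^2)}$, proved for the flat torus by Boissonnat, Dyer and Ghosh [BDG2].

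To my knowledge, nothing better than $2^{-O(d^2)}$ was known, either for the sampling radius needed to triangulate $M$ on a sample or for the thickness of triangulations of general $d$-manifolds. The recent improvements of Shewchuk [S] and Khoury [K] concern surfaces. Dimension-free conditions are known for recovering the homotopy type [NSW].

### The new result

Let $P'$ be a finite set near $M$ with real weights $w_p$, and fix a scale $r$. For $z\in M$ put $P_z=P'\cap B(z,r)$. Let $\operatorname{Prestar}(z)$ consist of the nonempty sets $S\subset P_z$ such that

* $z\in\operatorname{conv}\pi_z(S)$, and
* for some $y\in T_zM$, every $p\in S$ minimizes $|y-\pi_z(p)|^2+w_p$ over $P_z$.

The *weighted flat Delaunay complex* is $\bigcup_{p\in P'}\operatorname{Prestar}(\pi_M(p))$. Zero weights give the complex of [AL].

**Theorem 1.** *There are an absolute constant $c_0$ and numbers*
$$\kappa_d\ \ge\ \exp\!\big(-(\log 16d)^{\,c_0\log\log 16d}\big)$$
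*with the following property. Let $P\subset\mathbb R^N$ be any finite set within Hausdorff distance $\varepsilon\le\kappa_d^2R$ of $M$, and let $\varepsilon/\kappa_d\le\rho\le\kappa_dR$. Then there are a subset $P'\subset P$ and weights $|w_p|\le2\rho^2$, depending only on $(P,d,\rho)$, whose weighted flat Delaunay complex $K$ at scale $6\rho$ satisfies:*

1. *$K$ is a simplicial complex and a faithful reconstruction of $M$.*
2. *$\operatorname{Prestar}(z)=\{S\in K: z\in\pi_M(\operatorname{conv}S)\}$ for all $z\in M$.*
3. *Every simplex of positive dimension has diameter at most $4\rho$ and height at least $\kappa_d\rho$.*
4. *Every point of $K$ is within $\varepsilon+120\rho^2/R$ of $M$.*

The exponent $d^2$ is thus replaced by $d^{o(1)}$. No safety condition is assumed, the noise may be as large as the sampling radius, and no sample point is moved. Taking $P\subset M$ shows that every $M$ has arbitrarily fine triangulations with height-to-diameter ratio at least $\kappa_d/4$.

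A better perturbation scheme for the theorem of [AL] could not give this. In §7 we show that no point set satisfies its hypotheses unless $\varepsilon<2^{-d/2}R$.

Unlike [AL], we use weights and a subsample. The improvement is asymptotic in $d$, and we make no claim about running time.

### Method

We construct a power diagram in which at most $d+1$ cells nearly meet at any point. Random weights first ensure that at most $2d+1$ cells nearly meet. We then repeatedly halve the excess $m$ over $d+1$.

In each round we subdivide only the simplices of dimension greater than $d-m$, and perturb only the new vertices. The cell of a new vertex lies close to a flat of dimension $O(m)$. The number of dependencies is therefore exponential in $m$ rather than in $d$. The events to be avoided have codimension $\Omega(m)$, so the two exponents cancel in the local lemma.

Several ingredients are borrowed. Weights were used against slivers in [CDEFT], protection comes from [BDG1], and the local lemma was applied to Delaunay perturbation in [BDG2]. The exponential-shift estimate in Lemma 5 is that of Miller, Peng, Vladu and Xu [MPVX]. The homeomorphism argument adapts the prestars of [AL].

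## 2. Weighted points near a flat set

Put
$$n=2d+1,\qquad \ell=\lfloor\log_2d\rfloor+1,\qquad Q=(2n)^\ell .$$
Then $\ell+1\le n$ and $Q\ge2n\ge6$. All constants in $O(\cdot)$ are absolute.

A nonempty compact set $U\subset\mathbb R^N$ is *$\zeta$-flat* if for each $x\in U$ there is an affine $d$-plane $H_x$ with
$$H_x\cap B(x,20)\subset U,\qquad \operatorname{dist}(y,H_x)\le\zeta\quad\text{for all }y\in U\cap B(x,20).\tag{1}$$
Fix such planes, and let $\Pi_x$ be the orthogonal projection onto the direction space of $H_x$.

A *family* is a finite indexed collection of functions $f(y)=|y-p_f|^2+w_f$, with *sites* $p_f\in\mathbb R^N$ and *weights* $w_f$. The difference of two members is affine. Write
$$F=\min_f f,\qquad A_\alpha(x)=\{f: f(x)\le F(x)+\alpha\}.$$
A family is *tame* if all $w_f\ge-2$ and $F\le3/2$ on $U$. In a tame family, the sites of $A_\alpha(x)$ lie in $B(x,2)$ whenever $x\in U$ and $\alpha\le1/2$.

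For a set $S$ of members, let $\mathbb R^S_0=\{a\in\mathbb R^S:\sum a_f=0\}$, and put $La=\sum a_fp_f$ for $a\in\mathbb R^S$. For $a\in\mathbb R_0^S$ we have
$$\sum a_ff(x)-\sum a_ff(y)=-2\langle La,x-y\rangle.\tag{2}$$

For a subspace $W\subset\mathbb R_0^S$, the *defect* $\operatorname{def}_\gamma(W)$ is the largest dimension of a subspace of $W$ on which $|La|\le\gamma|a|$. Equivalently, it counts those of the $\dim W$ singular values of $L|_W$ that are at most $\gamma$. It is monotone in $W$ and in $\gamma$. We write $\operatorname{def}_\gamma(S)$ for $\operatorname{def}_\gamma(\mathbb R_0^S)$.

Sections 3–5 prove the following.

**Theorem 2.** *There is $\mu=\mu_d\le10^{-9}$, with $\log(1/\mu)\le(\log16d)^{O(\log\log16d)}$, such that the following holds. If $U$ is $\zeta$-flat and $\zeta\le\mu/n^2$, there is a family with weights at least $-2$ and sites within $\ell\zeta$ of $U$ such that, for all $x\in U$,*
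$$F(x)\le1,\qquad |A_\mu(x)|\le d+1,\qquad \operatorname{def}_\mu(A_\mu(x))=0 .$$

We use two standard facts.

* **Local lemma** [AS]. Suppose each of finitely many events is determined by some of a set of independent variables, has probability at most $q$, and shares variables with at most $D$ other events. If $eq(D+1)\le1$, some outcome avoids all the events.
* **Sign patterns.** On a $j$-dimensional flat, $h$ affine functions realize at most $\sum_{i\le j}2^i\binom hi\le(2h+1)^j$ patterns of signs in $\{-,0,+\}$.

**Lemma 3.** *Consider a tame family, $x\in U$ and $\alpha\le1/2$.*

*(a) If $y\in U$ and $|x-y|\le1$, then $A_\alpha(x)\subset A_{\alpha+10|x-y|}(y)$.*

*(b) Move each site and each weight by at most $\Delta\le1$, and suppose the new family is tame. Then its sets $A'$ satisfy $A'_\alpha(x)\subset A_{\alpha+12\Delta}(x)$.*

*Proof.* (a) If $f\in A_\alpha(x)$ and $g\in A_0(y)$, then $|p_f-p_g|\le5$, so $f-g$ is $10$-Lipschitz.

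(b) A member of $A'_\alpha(x)$ or of $A_0(x)$ has its site in $B(x,2)$ after or before the move. Its value at $x$ therefore changes by at most $4\Delta+\Delta^2+\Delta\le6\Delta$. ∎

The next lemma says that approximate affine relations must involve points outside a well-conditioned subset.

**Lemma 4.** *Let $S=O\sqcup V$ have at most $n$ members, with sites in a ball of radius $3$, and let $0<\gamma\le1$. Suppose $|La|\le\gamma|a|/2$ on a subspace $E\subset\mathbb R^S_0$. Then $E$ has a subspace $E'$ of codimension at most $\operatorname{def}_\gamma(O)$ on which*
$$|a|\le 8n\,|a_V|/\gamma,$$
*where $a_V$ is the restriction of $a$ to $V$.*

*Proof.* Let $Y\subset\mathbb R_0^O$ be spanned by the singular vectors of $L|_{\mathbb R_0^O}$ with singular value at most $\gamma$. Put $E'=E\cap Y^\perp$.

For $a\in E'$, let $a'$ be its orthogonal projection onto $\mathbb R_0^O$. Then $a'\perp Y$, so $|La'|\ge\gamma|a'|$. Since $\sum a_f=0$, we have $|a-a'|\le\sqrt n\,|a_V|$. The norm of $L$ on $\mathbb R_0^S$ is at most $3\sqrt n$. Hence
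$$\gamma|a|\le|La'|+|a-a'|\le\gamma|a|/2+4\sqrt n\,|a-a'|\le\gamma|a|/2+4n|a_V|.\qquad∎$$

## 3. The invariants and the initial family

For $0\le t\le\ell$ put $m_t=\lfloor d/2^t\rfloor$ and $k_t=d+1-m_t$. Thus $m_0=d$ and $m_\ell=0$. Also put
$$\eta_0=\sigma_0=10^{-9}d^{-2},\qquad D_t=(1+100/\eta_0)(2n^2+1)(2n)^{4t}\le Q^{O(1)} .$$

A family has *level $t$*, with parameters $0<\sigma\le\eta\le1/2$, if:

* **(I1)** $F\le1$ on $U$, all $w_f\ge-1-t/\ell$, and all sites are within $t\zeta$ of $U$.
* **(I2)** $|A_\eta(x)|\le d+1+m_t$ for all $x\in U$.
* **(I3)** $\operatorname{def}_\sigma(S)=0$ whenever $x\in U$, $S\subset A_\eta(x)$ and $|S|\le k_t$.
* **(I4)** For every $j$-dimensional flat $\Lambda$ and every ball $B$ of radius $5$, the map $y\mapsto A_\eta(y)$ takes at most $D_t^{\,j}$ values on $U\cap\Lambda\cap B$.

It is essential that the bound in (I4) does not depend on $\eta$.

A family satisfying (I1) is tame. By (1), its sites in $B(x,3)$ are within $(t+1)\zeta\le n\zeta$ of $H_x$. So if $S$ has at most $n$ members, with sites in $B(x,3)$, then
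$$|La-\Pi_xLa|\le n^2\zeta\,|a|\qquad(a\in\mathbb R_0^S).\tag{3}$$

**Lemma 5.** *If $\zeta\le\eta_0/4$, there is a family of level $0$ with parameters $\sigma_0,\eta_0$.*

*Proof.* Let $x\in U$ and $4\zeta\le r\le s\le20$. An $r$-separated subset of $U\cap B(x,s)$ projects to an $r/2$-separated subset of $H_x$. By comparing volumes, it has at most $(5s/r)^d$ points.

Let $Z$ be a maximal $1$-separated subset of $U$. For $z\in Z$ put $f_z(y)=|y-z|^2-\chi_z$, where the $\chi_z$ are independent exponential variables of rate $5d$, each conditioned to be at most $1$. Every outcome satisfies (I1). Condition (I3) is trivial because $k_0=1$.

Call $z\in Z$ *bad* if $|A_{2\eta_0}(x)|>n$ for some $x\in U\cap B(z,1)$. By tameness, this event can be computed in the subfamily with sites in $B(z,3)$, which has at most $15^d$ members. It shares variables with fewer than $30^d$ other such events. If $z$ is bad, Lemma 3(a) gives $|A_{12\eta_0}(y)|>n$ at some point $y$ of a fixed $\eta_0$-net of $U\cap B(z,1)$. This net has at most $(5/\eta_0)^d$ points.

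Fix $y$, work in the subfamily, and first use untruncated exponentials. Condition on which $n$ members have the smallest values at $y$, and on the variables of all other members. Let $v$ be the least of the other values. The $n$ remaining variables are independent, each conditioned on its member's value being below $v$. By memorylessness, each such value is at least $v-12\eta_0$ with probability at most $60d\eta_0$. Hence $|A_{12\eta_0}(y)|>n$ has probability at most $(60d\eta_0)^n$.

Truncation multiplies this by at most $2$, since $15^de^{-5d}\le1/2$. So $z$ is bad with probability at most
$$2(5/\eta_0)^d(60d\eta_0)^{2d}=2\,(1.8\cdot10^{-5})^d.$$
By the local lemma, some outcome has $|A_{2\eta_0}(x)|\le n$ on all of $U$. This gives (I2).

For (I4), cover $U\cap\Lambda\cap B$ by at most $(1+100/\eta_0)^j$ balls of radius $\eta_0/10$ centred in it. For $y\in U$ in the ball centred at $y_0$, we have $A_{\eta_0}(y)\subset A_{2\eta_0}(y_0)$. So $A_{\eta_0}(y)$ is determined by the signs of the at most $n^2$ affine functions $f-g-\eta_0$ with $f,g\in A_{2\eta_0}(y_0)$. The sign-pattern bound gives (I4). ∎

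## 4. Halving the excess

Fix a family of level $t<\ell$ with parameters $\sigma,\eta$, and call its members *old*. Write $m=m_t\ge1$, $k=k_t$ and $m'=m_{t+1}$. Note that $m'+1>m/2$ and $|A_\eta(x)|\le k+2m\le n$.

Suppose $\gamma\in(0,1]$ satisfies
$$\operatorname{def}_\gamma(S)\le m/4\quad\text{whenever }x\in U,\ S\subset A_\eta(x),\ |S|\le k.\tag{H}$$
By (I3), any $\gamma\le\sigma$ will do. Larger values will be found in §5.

Let $b$ be a large absolute constant, fixed in Lemma 8, and put
$$\tau=\frac{\eta\gamma}{100n^2},\qquad\delta=\frac{\tau}{40n^2},\qquad\eta'=\gamma\delta Q^{-b},\qquad\sigma'=\sigma\eta'.\tag{4}$$
Assume $n^2\zeta\le\eta'$. We construct a family of level $t+1$ with parameters $\sigma',\eta'$.

### 4.1 The new members

For $x\in U$ let $G(x)=A_{n\tau}(x)\subset A_\eta(x)$. Let $\mathcal S$ be the collection of all subsets of the sets $G(x)$. For each $S\in\mathcal S$ with $|S|>k$, choose $x_S\in U$ with $S\subset G(x_S)$, and define
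$$\bar f_S=\frac1{|S|}\Big(\sum_{f\in S}f-\tau\sum_{i=1}^{|S|}(i-k)_+\Big).$$
Its site is the barycentre of the sites of $S$. Its weight, which is its minimum over $\mathbb R^N$, is at least $\min_f w_f-n\tau$.

Let $\xi_S$ be a standard Gaussian vector in the direction space of $H_{x_S}$, and let $\omega_S$ be a standard real Gaussian. Take all of these independent, and condition each to have norm at most $n$. By Markov's inequality, each conditioning multiplies the density by at most $2$.

Obtain $f_S$ from $\bar f_S$ by adding $\delta\xi_S$ to the site and $\delta\omega_S$ to the weight. The new family consists of the old members together with all the $f_S$. We write $A'_\alpha$ for its sets of nearly minimal members.

Every outcome satisfies (I1) at level $t+1$. Indeed, $F$ does not increase, $n\tau+n\delta\le1/\ell$, and the site of $f_S$ is within $(t+1)\zeta$ of $H_{x_S}\cap B(x_S,20)\subset U$.

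List $G(x)$ as $g_1,\dots,g_r$ by increasing value at $x$, breaking ties by a fixed order. Define the *candidate set*
$$C(x)=\{g_j: j\le\min(k,r)\}\ \cup\ \{f_{\{g_1,\dots,g_j\}}: k<j\le r\}.$$
As a set of indices, it does not depend on the random variables. It has at most $k$ old members and at most $2m$ new ones. All its sites lie in $B(x,3)$.

**Lemma 6.** *For every outcome, $A'_{\eta'}(x)\subset C(x)$ for all $x\in U$, and (I4) holds at level $t+1$.*

*Proof.* Consider the unperturbed family, made of the old members and the $\bar f_S$, and let $\bar F$ be its minimum. We have $\eta'+12n\delta\le\tau/(3n)$. So by Lemma 3(b), it suffices to show that every member with unperturbed value at most $\bar F(x)+\tau/(3n)$ belongs to $C(x)$.

For old $f$ put $u_f=f(x)-\bar F(x)\ge f(x)-F(x)\ge0$. For every $S\in\mathcal S$,
$$\Phi(S):=\sum_{f\in S}u_f-\tau\sum_{i=1}^{|S|}(i-k)_+\ \ge\ 0 .$$
This is clear if $|S|\le k$. Otherwise it follows from $\Phi(S)=|S|\,(\bar f_S(x)-\bar F(x))$.

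Suppose $\bar f_S(x)\le\bar F(x)+\tau/(3n)$, where $|S|=j>k$. Then $\Phi(S)\le\tau/3$. For $f\in S$, the inequality $\Phi(S\setminus\{f\})\ge0$ gives
$$u_f\le\tau(j-k+\tfrac13)\le n\tau .$$
So $S\subset G(x)$. For $g\in G(x)\setminus S$ we then have $S\cup\{g\}\in\mathcal S$, and $\Phi(S\cup\{g\})\ge0$ gives $u_g\ge\tau(j-k+\frac23)$. Hence $S=\{g_1,\dots,g_j\}$.

Suppose an old $f$ has $u_f\le\tau/(3n)$. Then $f=g_j$ for some $j$. If $j>k$, then $\Phi(\{g_1,\dots,g_{k+1}\})\le\tau/3-\tau<0$, which is impossible. This proves the inclusion.

For (I4), note that $C(y)$ is determined by $A_\eta(y)$ together with the signs at $y$ of $f-g$ and $f-g-n\tau$ for $f,g\in A_\eta(y)$. In turn, $A'_{\eta'}(y)$ is determined by $C(y)$ and the signs of $f-g-\eta'$ for $f,g\in C(y)$. On a $j$-flat, the number of values therefore grows by a factor of at most $(4n^2+1)^j(2n^2+1)^j\le(2n)^{4j}$. ∎

**Lemma 7.** *Each new member belongs to at most $Q^{O(m)}$ distinct candidate sets.*

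*Proof.* Fix $f_S$ and a $k$-element subset $S_0\subset S$. Write $H=H_{x_S}$ and $\Pi=\Pi_{x_S}$. By (H) and (3), there is a subspace $W\subset\mathbb R_0^{S_0}$ of dimension at least $k-1-m/4$ on which $|\Pi La|\ge\gamma|a|/2$. Put $Y=\Pi L(W)$ and
$$\Lambda=\{y\in H: y-x_S\perp Y\}.$$
Then $\dim\Lambda=d-\dim W\le2m$.

Suppose $f_S\in C(x)$. Then $S\subset G(x)\cap G(x_S)$, so $|x-x_S|\le4$. For $a\in W$, both $\sum a_ff(x)$ and $\sum a_ff(x_S)$ have absolute value at most $n^{3/2}\tau|a|$. By (2) and (3),
$$|\langle\Pi La,x-x_S\rangle|\le(n^{3/2}\tau+4n^2\zeta)|a|\le2n^2\tau|a|.$$
So the projection of $x-x_S$ onto $Y$ has norm at most $4n^2\tau/\gamma=\eta/25$. Since $\operatorname{dist}(x,H)\le\zeta\le\eta/100$, some $y\in\Lambda$ has $|x-y|\le\eta/20$. This point lies in $U\cap B(x_S,5)$, and Lemma 3(a) gives $G(x)\subset A_\eta(y)$.

By (I4), there are at most $D_t^{2m}$ possibilities for $A_\eta(y)$. Given this set, $C(x)$ is determined by $r=|G(x)|$ and the list consisting of $g_{k+1},\dots,g_r$ followed by the members of $A_\eta(y)\setminus G(x)$. This list has length $|A_\eta(y)|-k\le2m$. The total count is at most $D_t^{2m}n^{2m+1}\le Q^{O(m)}$. ∎

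### 4.2 Test spaces

We will also make each candidate set generic with respect to all later subdivisions.

The *$h$-flag* of a list of vectors $v_1,\dots,v_r$ is obtained by keeping $v_j$ for $j\le h$ and replacing $v_j$ by $\bar v_j=(v_1+\dots+v_j)/j$ for $j>h$.

Let $C$ be a candidate set. Its *descendant of generation $t+1$* is the standard basis of $\mathbb R^C$. For $t+1\le u<\ell$, its descendants of generation $u+1$ are the $k_u$-flags of all orderings of its descendants of generation $u$. Descendants are regarded as unordered sets.

Since $v_j=j\bar v_j-(j-1)\bar v_{j-1}$, each $v_j$ is a combination of the flag vectors with coefficients of $\ell_1$-norm at most $2n$. Hence every descendant $\mathcal B$ is a basis of $\mathbb R^C$ consisting of probability vectors, and $\|a\|_1\le Q\,\|\sum_{\beta\in\mathcal B}a_\beta\beta\|_1$. In Euclidean norms,
$$|a|\le\sqrt n\,Q\,\Big|\sum_{\beta\in\mathcal B}a_\beta\beta\Big|.\tag{5}$$

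A *test space* of $C$ is a space
$$\Big\{\sum_{\beta\in\mathcal B'}a_\beta\beta:\ \sum a_\beta=0\Big\}\subset\mathbb R_0^C,$$
where $\mathcal B'$ consists of $\min(|C|,d+1)$ elements of one descendant. Test spaces have dimension at most $d$ and do not depend on the random variables.

Since $|C|-k_u\le2m$, each flag operation has at most $n^{2m}$ outcomes. So $C$ has at most $\ell\, n^{2m\ell}\,n^m\le Q^{4m}$ test spaces.

### 4.3 Choosing the perturbation

For each candidate set $C$, fix $x_C\in U$ with $C(x_C)=C$. Call $C$ *bad* if one of the following occurs.

* **(B1)** For some $S\subset C$ with $|S|=d+2+m'$ and some $y\in B(x_C,5)$, the values $f(y)$, $f\in S$, lie in an interval of length $\eta'$.
* **(B2)** Some $S\subset C$ with $|S|=\min(|C|,k_{t+1})$ has $\operatorname{def}_{\sigma'}(S)\ge1$.
* **(B3)** Some test space $W$ of $C$ has $\operatorname{def}_{\sigma'}(W)\ge\sqrt m$.

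**Lemma 8.** *If $b$ is a large enough absolute constant, there is an outcome with no bad candidate set.*

*Proof.* Assume $b>4$ and fix $C$.

*Estimate for (B1).* Fix $S$, and split it into its old part $O$ and its new part $V$. Condition on all the $\xi$'s, which fixes all sites.

The kernel $E$ of $\Pi_{x_C}L$ on $\mathbb R_0^S$ has dimension at least $m'+1$. By (3), $|La|\le\eta'|a|\le\gamma|a|/2$ on $E$. By Lemma 4 and (H), there is $E'\subset E$ with $\dim E'\ge m'+1-m/4>m/4$ on which $|a|\le8n|a_V|/\gamma$. The space $E'$ does not depend on the $\omega$'s.

If $S$ satisfies (B1), then (2) gives, for all $a\in E'$,
$$\Big|\sum a_ff(x_C)\Big|\le(\sqrt n+10)\,\eta'|a|\le40n^2Q^{-b}\delta\,|a_V|\le Q^{4-b}\delta\,|a_V| .$$
The sum on the left equals $\delta\langle a_V,\omega\rangle$ plus a term that does not depend on $\omega$. Choose a basis of $E'$ whose restrictions to $V$ are orthonormal. Then $\dim E'$ orthogonal components of $\omega$ are each confined to a fixed interval of length $2Q^{4-b}$. Allowing a factor $2$ for each truncated variable, this has probability at most $2^{2m}Q^{(4-b)m/4}$.

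*Estimate for (B2) and (B3).* We claim that for a fixed subspace $W\subset\mathbb R_0^C$ with $\dim W\le d$, and an integer $c\ge1$,
$$\Pr[\operatorname{def}_{\sigma'}(W)\ge c]\le Q^{(4-b)\,c\,(d-\dim W+c)}.\tag{6}$$

Let $V$ now be the new part of $C$. Suppose $|La|\le\sigma'|a|$ on a $c$-dimensional subspace $E\subset W$. By Lemma 4 and (I3), $|a|\le8n|a_V|/\sigma$ on all of $E$. In particular, restriction to $V$ is injective on $E$.

Take a basis matrix of this restriction, and choose $J\subset V$ indexing a $c\times c$ minor of largest absolute value. By Cramer's rule, $E$ has a basis $(a^j)_{j\in J}$ in which $a^j_J$ is the $j$-th unit vector $e_j$ and all entries of $a^j_V$ lie in $[-1,1]$. Therefore
$$|La^j|\le8n^2\sigma'/\sigma\le8n^2Q^{-b}\delta .$$
So for each $j\in J$, the site $p_j$ is within $8n^2Q^{-b}\delta$ of the flat
$$\Gamma_j=\Big\{-\sum_{f\notin J}a_fp_f:\ a\in W,\ a_J=e_j\Big\}.$$

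Now fix any $c$-element set $J\subset V$ for which the restriction $W\to\mathbb R^J$ is onto, and condition on the sites outside $J$. Each $\Gamma_j$ is then a fixed flat of dimension at most $\dim W-c$. The $d$-dimensional space in which $p_j$ is perturbed contains a subspace of dimension $r=d-\dim W+c\ge1$ orthogonal to $\Gamma_j$. Projecting onto it shows that $p_j$ is this close to $\Gamma_j$ with probability at most $2(8n^2Q^{-b})^r$. These events are independent for $j\in J$.

There are at most $n^c$ choices of $J$, so the total probability is at most $(16n^3Q^{-b})^{cr}$. Since $16n^3\le Q^4$, this proves (6).

For (B2), take $c=1$. Here $\dim W\le d-m'$, so $cr>m/2$. For (B3), take $c=\lceil\sqrt m\rceil$, so that $cr\ge c^2\ge m$.

*Conclusion.* There are at most $n^{2m}$ choices of $S$ in each of (B1) and (B2), and at most $Q^{4m}$ test spaces. So $C$ is bad with probability at most $Q^{O(m)-bm/4}$.

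This event depends only on the variables of the at most $2m$ new members of $C$. By Lemma 7, it shares variables with at most $Q^{O(m)}$ other events. Neither implied constant depends on $b$. The local lemma therefore applies when $b$ is a large enough absolute constant. ∎

Fix such an outcome. Suppose $|A'_{\eta'}(y)|\ge d+2+m'$ for some $y\in U$, and put $C=C(y)$. The sites of $A'_{\eta'}(y)\subset C$ lie in $B(y,2)\cap B(x_C,3)$. So $|y-x_C|\le5$, and (B1) occurs, a contradiction. This proves (I2).

Condition (I3) follows from Lemma 6 and the absence of (B2). We have already checked (I1) and (I4). So the new family has level $t+1$.

## 5. Proof of Theorem 2

Using $\gamma=\sigma$ in every round would multiply $\log(1/\sigma)$ by a constant $\ell$ times, which is too costly. The absence of (B3) lets us keep one value of $\gamma$ for many rounds.

Write $\sigma_t,\eta_t$ for the parameters at level $t$, and $A^{(t)}(x)$ for the set $A_{\eta_t}(x)$ of the level-$t$ family.

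**Lemma 9.** *Let $1\le s\le t$. Suppose the levels up to $t$ were built as in §4, and all rounds between levels $s$ and $t$ used $\gamma=\sigma_s/Q^2$. Then*
$$\operatorname{def}_\gamma(S)<\sqrt{m_{s-1}}\quad\text{whenever }x\in U,\ S\subset A^{(t)}(x),\ |S|\le d+1 .$$

*Proof.* Let $C$ be the candidate set of $x$ in the round that produced level $s$. Put $\Delta=\gamma/n^2$. By (4), each site perturbation between levels $s$ and $t$ has norm at most $\Delta$.

We claim that for $s\le u\le t$ there is an injection $f\mapsto\beta_f$ from $A^{(u)}(x)$ into a descendant of $C$ of generation $u$, with
$$|p_f-L\beta_f|\le(u-s)\Delta .$$
For $u=s$ this is Lemma 6. Given the claim for $u<t$, consider the round from $u$ to $u+1$ and its list $G(x)=(g_1,\dots,g_r)$, which is contained in $A^{(u)}(x)$. Order the descendant so that it starts with $\beta_{g_1},\dots,\beta_{g_r}$, and take its $k_u$-flag. The first $r$ flag vectors correspond to the members of that round's candidate set, which contains $A^{(u+1)}(x)$. Averaging does not increase the error, and the perturbation adds at most $\Delta$. This proves the claim.

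The map $\iota a=\sum a_f\beta_f$ injects $\mathbb R_0^S$ into a test space of $C$, and $|La-L\iota a|\le\sqrt n\,\ell\Delta|a|\le\gamma|a|$. If $|La|\le\gamma|a|$, then (5) gives
$$|L\iota a|\le2\gamma|a|\le2\sqrt n\,Q\gamma\,|\iota a|\le\sigma_s|\iota a| .$$
So $\operatorname{def}_\gamma(S)$ is at most the $\sigma_s$-defect of that test space. This is less than $\sqrt{m_{s-1}}$ because (B3) does not occur for $C$. ∎

**The schedule.** Start with Lemma 5 and group the rounds into *phases*. A phase starting at level $s$ uses $\gamma=\sigma_s/Q^2$ throughout. It first performs the round from $s$ to $s+1$, for which (H) follows from (I3). If $s\ge1$, it continues with the round from $t$ to $t+1$ as long as $m_t\ge4\sqrt{m_{s-1}}$. For these rounds, (H) follows from Lemma 9.

The schedule and all parameters depend only on $d$. Put $\mu=\sigma_\ell$, so that $\mu\le\eta_t$ for all $t$. If $\zeta\le\mu/n^2$, every assumption made on $\zeta$ holds. Since $m_\ell=0$, conditions (I1)–(I3) at level $\ell$ give the conclusions of Theorem 2. It remains to estimate $\mu$.

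**Number of phases.** A phase starting at level $s\ge1$ ends at a level $s'$ with
$$m_{s'}<4\sqrt{m_{s-1}}\le4\sqrt{3m_s}<7\sqrt{m_s}.$$
Equivalently, $m_{s'}/49<\sqrt{m_s/49}$. After $\lceil\log_2\ell\rceil$ such phases we have $m\le49\,d^{1/\ell}\le98$, and at most seven rounds remain. So there are at most $\log_2\ell+9$ phases.

**Cost of a phase.** Put $\lambda_t=\log(Q/\sigma_t)$. By (4), each round of the phase starting at $s$ increases $\log(1/\eta_t)$ by $O(\lambda_s)$. Since $\eta_s\ge\sigma_s$, we have $\log(1/\eta_t)=O(\ell\lambda_s)$ throughout the phase. As $\sigma_{t+1}=\sigma_t\eta_{t+1}$, it follows that $\lambda_{s'}=O(\ell^2\lambda_s)$.

Finally, $\lambda_0=O(\ell^2)$. Therefore
$$\log(1/\mu)\le\big(O(\ell^2)\big)^{\log_2\ell+10}\le(\log16d)^{O(\log\log16d)}.\qquad∎$$

## 6. Proof of Theorem 1

We use the following standard facts. For $z,z'\in M$ with $|z-z'|\le2R$, by [F, Theorem 4.8] and [BLW, Corollary 3],
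$$\operatorname{dist}(z',T_zM)\le\frac{|z-z'|^2}{2R},\qquad\sin\frac{\angle(T_zM,T_{z'}M)}2\le\frac{|z-z'|}{2R}.\tag{7}$$
Also, if $|v-z|<R$, then $\pi_M(v)=z$ if and only if $\pi_z(v)=z$ [F, Theorem 4.8].

These imply
$$\operatorname{dist}(y,M)\le4|y-z|^2/R\qquad(y\in T_zM,\ |y-z|<R).\tag{8}$$
To see this, let $y^*=\pi_M(y)\ne y$, so that $|y^*-z|\le2|y-z|$. Let $\nu$ be the unit vector along $y-y^*$, which is normal to $M$ at $y^*$. Then $|y-y^*|=\langle y-z,\nu\rangle+\langle z-y^*,\nu\rangle$, and by (7) each term is at most $2|y-z|^2/R$.

### 6.1 Construction

Rescale so that $\rho=1$. Put
$$\zeta=\frac{\mu^2}{1000n^2},\qquad\kappa=\kappa_d=\frac\zeta{2500},\qquad U=\{x:\operatorname{dist}(x,P)\le2000\kappa\}.$$
Then $\kappa_d$ has the stated size, $\varepsilon\le\kappa$, $1/R\le\kappa$, and $M\cup P\subset U$.

For $x\in U$, the plane $T_zM$ with $z=\pi_M(x)$ satisfies (1):

* By (8), each point of $T_zM\cap B(x,20)$ is within $1600\kappa$ of $M$, so it lies in $U$.
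* Each $y\in U\cap B(x,20)$ is within $2001\kappa$ of a point of $M\cap B(z,22)$. By (7), $\operatorname{dist}(y,T_zM)\le2001\kappa+242\kappa\le\zeta$.

So $U$ is $\zeta$-flat. Apply Theorem 2, whose conclusion refers only to $U$ and $d$. Move each site to a nearest point of $P$, keeping its weight. Each site moves by at most $n\zeta$, and the family remains tame. Then discard the members that belong to no $A_0(x)$ with $x\in U$. This does not change $F$ on $U$. From now on, all notation refers to the resulting family.

By Lemma 3(b), each new set $A_{\mu/2}(x)$ is contained in the former set $A_\mu(x)$. For $z\in M$, let $\Pi_z$ now denote the projection onto the direction space of $T_zM$. Moving the sites changes $La$ by at most $n^{3/2}\zeta|a|$. Applying $\Pi_z$ changes it by at most $\sqrt n\,\zeta|a|$ when the sites lie in $B(z,20)$. Therefore
$$|\Pi_zLa|\ge\tfrac\mu2|a|\qquad\text{for }z\in M,\ x\in U\cap B(z,10),\ a\in\mathbb R_0^{A_{\mu/2}(x)}.\tag{9}$$

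Distinct members have distinct sites. Otherwise, since each is minimal somewhere, two members would coincide as functions and lie in a common $A_0(x)$, contradicting (9). We identify members with their sites, which form the set $P'\subset P$. The weights lie in $[-2,3/2]$. The set $P'$ and the weights depend only on $(P,d,\rho)$.

Define the simplicial complex
$$K=\{S\ne\emptyset: S\subset A_0(x)\text{ for some }x\in U\}.$$
We will show that it is the weighted flat Delaunay complex.

Each simplex of $K$ lies in a ball of radius $2$. The difference between a vertex and an affine combination of the other vertices is $La$ for some $a$ with $|a|\ge1$. So (9) gives height at least $\mu/2\ge\kappa$. This proves assertion 3.

Let $S\in K$, $p\in S$ and $z=\pi_M(p)$. By (7), every point of $S$, and hence every $v\in\operatorname{conv}S$, is within $\varepsilon+13/R$ of $T_zM$. Since $|\pi_z(v)-z|\le5$, (8) puts $\pi_z(v)$ within $100/R$ of $M$. This proves assertion 4. In particular $\operatorname{dist}(v,M)<1$.

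### 6.2 Stability

**Lemma 10.** *Let $z\in M$, $x\in U\cap B(z,3)$ and $\emptyset\ne S\subset A_\zeta(x)$. Let numbers $c_f\in[0,\zeta]$ be given for all members. Then there is $y\in T_zM\cap B(z,4)\subset U$ at which the minimizers of $f(y)-c_f$ are exactly the members of $S$.*

*Proof.* Put $x'=\pi_z(x)\in U$ and $A=A_{\mu/2}(x')$. Since $|x-x'|\le\zeta$, Lemma 3(a) gives $S\subset A_{11\zeta}(x')\subset A$. Define $h\in\mathbb R^A$ by
$$h_f=F(x')-f(x')+c_f\quad(f\in S),\qquad h_f=2\zeta\quad(f\in A\setminus S).$$
Then $|h|\le11\sqrt n\,\zeta$.

By (9), the adjoint of $2\Pi_zL|_{\mathbb R_0^A}$ has a right inverse of norm at most $1/\mu$. So there is a vector $v$ parallel to $T_zM$, with $|v|\le|h|/\mu\le\mu/40$, such that $-2\langle p_f,v\rangle-h_f$ is the same for all $f\in A$.

Put $y=x'+v$. Up to a common additive constant, $f(y)-c_f$ equals $F(x')$ for $f\in S$, and is at least $F(x')+\zeta$ for $f\in A\setminus S$. Finally, every minimizer of $f(y)-c_f$ lies in $A_\zeta(y)\subset A_{\zeta+\mu/4}(x')\subset A$. ∎

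### 6.3 The prestar formula

Fix $z\in M$, and put $H=T_zM$ and $P_z=P'\cap B(z,6)$. Let $c_f=\operatorname{dist}(p_f,H)^2\le\zeta$ for $f\in P_z$, and $c_f=0$ otherwise. For $f\in P_z$ and $y\in H$, put
$$\psi_f(y)=f(y)-c_f-|y-z|^2=|y-\pi_z(p_f)|^2+w_f-|y-z|^2,\qquad\Psi=\min_{f\in P_z}\psi_f .$$
Each $\psi_f$ is affine with gradient $-2(\pi_z(p_f)-z)$, so $\Psi$ is concave.

We have $\Psi(z)\ge-2$. If $y\in H$ and $|y-z|\le2$, then $y\in U$ and $A_0(y)\subset P_z$. In particular $\Psi(y)\le3/2-4<-2$ when $|y-z|=2$. By concavity, $\Psi$ attains its maximum, and all its maximizers lie in $B(z,2)$.

We will use the following observation.

> $(*)$ Suppose $z=\sum_{f\in S}\lambda_f\pi_z(p_f)$ is a convex combination and $\psi_f(y)=\Psi(y)$ for all $f\in S$. Then $y$ maximizes $\Psi$, and $\sum\lambda_f\psi_f\equiv\max\Psi$.

Indeed, $\sum\lambda_f\psi_f$ has zero gradient, is at least $\Psi$ everywhere, and equals $\Psi$ at $y$.

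Suppose $S\in K$, say $S\subset A_0(x)$, and $z=\pi_M(v)$ with $v\in\operatorname{conv}S$. Then $|x-z|\le3$, $S\subset P_z$ and $\pi_z(v)=z$. By Lemma 10, $S$ is exactly the set of minimizers of $\psi_f(y)$ at some $y\in H$. So $S\in\operatorname{Prestar}(z)$.

Conversely, let $S\in\operatorname{Prestar}(z)$, with witness $y$. By $(*)$, $|y-z|\le2$. Comparing with a member of $A_0(y)\subset P_z$ gives $S\subset A_\zeta(y)$. Lemma 10, applied with all $c_f=0$, shows that $S\in K$. Moreover, some $v\in\operatorname{conv}S$ has $\pi_z(v)=z$. Since $|v-z|\le\zeta$, we get $\pi_M(v)=z$.

This proves assertion 2. Taking $z=\pi_M(p)$ for $p\in P'$ shows that $K$ is the weighted flat Delaunay complex at scale $6$.

### 6.4 The homeomorphism

Consider the continuous map $\lambda\mapsto\pi_M(\sum\lambda_fp_f)$ from the abstract realization of $K$ to $M$. Fix $z\in M$ and keep the notation of §6.3.

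*The point $z$ has a preimage.* At a maximizer $y$ of $\Psi$, zero is a convex combination of the gradients of those $\psi_f$ with $\psi_f(y)=\Psi(y)$. These members therefore form an element of $\operatorname{Prestar}(z)$, and assertion 2 applies.

*The preimage is unique.* Let $\lambda,\lambda'$ be preimages, with supports $S,S'\in K$. As shown in §6.3, $S$ and $S'$ are the exact sets of minimizers at some points $y,y'\in H$. By $(*)$,
$$\sum_{f\in S}\lambda_f\psi_f(y')=\max\Psi=\Psi(y').$$
So every $f\in S$ is a minimizer at $y'$, that is, $S\subset S'$. By symmetry $S=S'$. Now $\Pi_zL(\lambda-\lambda')=0$, and (9) gives $\lambda=\lambda'$.

The map is a continuous bijection from a compact space to a Hausdorff space, so it is a homeomorphism. In particular, $\lambda\mapsto\sum\lambda_fp_f$ is injective. Hence $K$ is embedded, and $\pi_M$ maps it homeomorphically onto $M$. Together with assertion 4, this proves assertion 1 and completes the proof of Theorem 1. ∎

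## 7. The safety conditions force exponential density

In this section, $\varepsilon,\delta,\rho,\theta$ are the parameters of the main theorem of [AL, §5]. There $P$ is $\varepsilon$-dense and lies within $\delta\le\varepsilon$ of $M$, with $16\varepsilon\le\rho<R/4$ and $\theta\le\pi/6$.

Call a $d$-simplex $\sigma\subset P$ *small* if it fits in a ball of radius $\rho$. Let $h$ be the least height of a small simplex. The safety conditions require $h>0$, and imply the following for every small $\sigma$.

* (i) The angle between $\operatorname{aff}\sigma$ and $T_{\pi_M(p)}M$ is at most $\theta-2\arcsin\frac{\rho+\delta}R$ for all $p\in\sigma$.
* (ii) Let $q\in P$ be within $3\rho$ of the centre of the smallest ball enclosing $\sigma$. Then the projection of $q$ onto $\operatorname{aff}\sigma$ is either a vertex of $\sigma$ or at distance more than $32d\rho\theta^2\varepsilon/h$ from the circumsphere of $\sigma$.

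**Proposition 11.** *For $d\ge2$, these hypotheses imply $\varepsilon<2^{-d/2}R$.*

*Proof.* Fix $z\in M$ and put $X=P\cap B(z,\rho)$. By (8), each point of $T_zM\cap B(z,\rho/4)$ is within $\rho/8$ of $X$. Comparing volumes gives $|X|\ge2^d\ge d+2$. By (i) and (7), we have $\theta\ge2\rho/R$, and every $d$-simplex in $X$ makes an angle of at most $\pi/6$ with $T_zM$.

Fix $d-1$ points of $\pi_z(X)$, and project $T_zM$ orthogonally along their affine hull onto a $2$-plane, sending that hull to the origin. At least $2^{d-1}$ other points remain, all within $2\rho$ of the origin. Two of them lie on lines through the origin at angle at most $\pi2^{1-d}$. Together with the fixed points, they span a simplex in $T_zM$ of height at most $4\pi\rho2^{-d}$. Hence
$$h\le4\pi\rho2^{-d}/\cos(\pi/6)\le15\rho\,2^{-d}.$$

Now take a $d$-simplex $\sigma\subset X$ and a point $q\in X\setminus\sigma$. Each edge from $q$ to a vertex of $\sigma$ lies in some $d$-simplex of $X$, so it makes an angle of at most $\pi/3$ with $\operatorname{aff}\sigma$. The projection of $q$ is therefore not a vertex, but it is within $2\rho$ of one. By (ii),
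$$2\rho>\frac{32d\rho\theta^2\varepsilon}h\ge\frac{128\,d\,2^d\rho^2\varepsilon}{15R^2}.$$
Thus $\varepsilon^2\le\rho\varepsilon<2^{-d}R^2$. ∎

We leave open whether $\kappa_d$ in Theorem 1 can be taken to be an inverse polynomial in $d$.
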